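\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Lex}{\mathcal{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Ev}{Ev}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}
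\DeclareMathOperator*{\colim}{colim}

\title{Constructive full completeness and embedding theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Forssell and Esp\'indola proved a constructive form of Joyal's theorem: over any signature, discrete or not, evaluation at the Tarski models of a regular theory is conservative and preserves universal quantification. We show in \textbf{CZF} that, for a suitable set of models, evaluation is \emph{full} and preserves all dependent products that exist, and that for fullness one model for each sentence is enough. This yields Barr's embedding theorem and the Freyd--Mitchell theorem without choice, excluded middle or power sets. It also gives sheaf and Kripke models in which every natural operation is definable. Classically one has, in addition, Makkai's theorem that every filtered colimit preserving functor on the models comes from the classifying topos. We show that this is unprovable even in \textbf{ZF}, and that constructively the functors that do arise are exactly those satisfying a descent condition.
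\end{abstract}

\section{Introduction}

Joyal's theorem \cite[Thm.\ 6.3.5]{MR} derives Kripke completeness from Tarski completeness. It says that the evaluation functor, from the syntactic category of a coherent theory to the set-valued functors on its models, is conservative and preserves whatever universal quantifications exist. Forssell and Esp\'indola \cite{FE} showed that for regular theories this can be proved in \textbf{IZF}, with no assumption on the size of the signature or on the decidability of its equality. By Morleyization they obtained conservative fallible Kripke models for theories without disjunction, and conservative sheaf and generalized Beth models for all first-order theories.

With the axiom of choice, much more is known about the same functor. By Barr's theorem \cite{Barr71,Barr86} it is full: an operation on the models of a regular theory that commutes with homomorphisms is definable. The models can be indexed by the sentences of the theory, and for abelian categories this gives the embedding theorem of Freyd and Mitchell \cite{Freyd,Mitchell}. By a theorem of Makkai (\cite{Makkai90}; see \cite[Thm.\ 2.2.1]{Forssell}), the filtered colimit preserving functors on the models form the classifying topos. The usual proofs rest on transfinite constructions or on injectivity properties of models, and these are not available constructively. Forssell and Lumsdaine \cite{FL} show that the weak reflection of structures into models is a choice principle. Montaruli \cite{Montaruli} shows that the classical proof of the Freyd--Mitchell theorem fails in \textbf{CZF}, and proves instead an embedding into sheaves of modules over a ringed space. The question of this paper is how much of the classical picture survives.

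We find that the embedding theorems survive in their original form, already in the predicative subtheory \textbf{CZF} of \textbf{IZF}. Every set of models of a small regular category is contained in one for which evaluation is full, faithful and regular and preserves all existing dependent products (Theorem~\ref{thm:joyal}). Conservativity and preservation of $\forall$, the two conclusions in \cite{FE}, are the special cases concerning subobjects. For fullness, one model for each subobject of $1$ suffices (Theorem~\ref{thm:barr}). From this we determine which regular categories embed fully in the actions of a monoid, and prove that every small abelian category has a full exact embedding into the modules over a ring (Corollaries~\ref{cor:monoid} and~\ref{cor:FM}). The sheaf and Kripke completeness theorems of \cite{FE} are strengthened in the same way as Joyal's theorem (Theorem~\ref{thm:sheaf}, Corollary~\ref{cor:kripke}).

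The natural final statement would be Makkai's theorem, and this does not survive. It can fail in \textbf{ZF}, for a theory with a single axiom (Theorem~\ref{thm:ZF}). What holds constructively is that the classifying topos consists of those filtered colimit preserving functors that have descent along conservative homomorphisms (Theorem~\ref{thm:image}).

Our general plan, to work among left exact functors and obtain fullness by descent, is that of Barr \cite{Barr86}. The use of a functorial, conservative chase comes from \cite{FL}. For classical results on preserving further structure under such embeddings see \cite{Makkai82,BM}. Two changes make the argument constructive. Wherever the classical proof extends a map into a model, we amalgamate instead. And in place of a saturated model, or of a sum of models with projections onto its summands, we use a fixed point of a functor that adjoins all the required amalgams at once. To our knowledge, the theorems of Barr and of Freyd and Mitchell have not previously been proved without choice, even with excluded middle.

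Section~\ref{sec:models} fixes terminology and establishes the amalgamation properties of conservative homomorphisms. Section~\ref{sec:joyal} contains the strengthened form of Joyal's theorem, the reduction to one model for each sentence, and the results on Makkai's theorem. Section~\ref{sec:sheaf} adds disjunction and passes from categories of models to posets.

\section{Constructive Tarski models}\label{sec:models}

\subsection{Preliminaries}

\subsubsection{Theories, categories and models}

We work in \textbf{CZF} \cite{AczelRathjen}, except in Theorem~\ref{thm:ZF} and in remarks marked as classical. The constructions use function sets, quotients and recursion on $\N$. Large categories are classes, functors between them are definable operations, and statements about these are read as schemes. A set is \emph{finite} if it is in bijection with some $\{1,\dots,n\}$, and \emph{discrete} if its equality is decidable. No signature or category is assumed discrete. A functor is \emph{finitary} if it preserves filtered colimits.

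Throughout, $\C$ is a small regular category. Finite limits and images are required to exist, but need not be chosen. A \emph{cover} is a regular epimorphism, and $\supp A$ is the image of $A\to 1$. A \emph{model} of $\C$ is a regular functor $\C\to\Set$. If $\C$ is the syntactic category of a regular theory, the category $\Mod(\C)$ of models is equivalent to that of Tarski models and homomorphisms \cite[D1.4]{Elephant}. If $\C$ is the syntactic category of a first-order theory, we get the Tarski models of its regular Morleyization \cite[\S2.1.2]{FE}. A class $\M$ of models is regarded as a full subcategory, and has an \emph{evaluation functor}
\[\Ev\colon\C\to\Set^{\M},\qquad \Ev_A(M)=M(A).\]
It is regular, since finite limits and images of functors are computed pointwise.

A \emph{dependent product} of $p\colon E\to A$ along $f\colon A\to B$ consists of $q\colon Q\to B$ and a map $\varepsilon\colon Q\times_BA\to E$ over $A$ which induces a bijection
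\begin{equation}\label{eq:pi}
\Hom_B(D,Q)\cong\Hom_A(D\times_BA,E)
\end{equation}
for every $D\to B$. Exponentials are a special case. So are universal quantifications $\forall_fE$ of subobjects, because images are stable under pullback.

\subsubsection{Premodels}

A \emph{premodel} is a functor $\C\to\Set$ preserving finite limits. We write $\Lex$ for the category of premodels, and call its morphisms \emph{homomorphisms}. Thus a premodel is a model if it takes covers to surjections. Put $h_A=\C(A,-)$, and identify elements of $X(A)$ with homomorphisms $h_A\to X$. For $x\in X(A)$, we write $fx$ and $mx$ for its images under an arrow $f$ of $\C$ and a homomorphism $m$. We say that $x$ \emph{lies in} a subobject $S\rightarrowtail A$ if it comes from $X(S)$. The next two lemmas are standard (cf.\ \cite[Ch.\ 1]{AR}); we give proofs to show that they need no choice.

\begin{lemma}
$\Lex$ has small colimits, given by an operation on diagrams. Filtered colimits are pointwise, and $h$ takes finite limits in $\C$ to colimits in $\Lex$.
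\end{lemma}
\begin{proof}
A functor $X$ is a premodel just if maps into $X$ extend uniquely along $\emptyset\to h_1$, for each terminal object $1$, and along $h_B+_{h_A}h_D\to h_{B\times_AD}$, for each pullback square. Here the domains are formed in $\Set^\C$. Let $W$ be the set of all these maps and their codiagonals, so that $X$ is a premodel just if maps into it extend along all members of $W$. Given any $X$, push out simultaneously along all members of $W$ and all maps from their domains to $X$, and iterate this $\omega$ times. The domains are finite colimits of representables, so the result is a premodel. Maps from $X$ to a premodel extend uniquely at each step. Hence $\Lex$ is reflective in $\Set^\C$. The other claims follow from the commutation of filtered colimits with finite limits and from the Yoneda lemma.
\end{proof}

From now on, colimits of premodels are taken in $\Lex$.

\begin{lemma}\label{lem:approx}
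\begin{enumerate}[(i)]
\item A span $Y\xleftarrow{m}X\xrightarrow{n}Z$ in $\Lex$ is the filtered colimit of the spans $h_B\leftarrow h_A\to h_D$ mapping to it.
\item Any $h_A\to Y$ is a filtered colimit, in $h_A/\Lex$, of maps $h_A\to h_B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\mathcal J$ be the category of cospans $B\xrightarrow{f}A\xleftarrow{g}D$ equipped with $y\in Y(B)$, $x\in X(A)$, $z\in Z(D)$ such that $fy=mx$ and $gz=nx$. It has finite limits, so $\mathcal J^{\op}$ is filtered. The map $\colim h_A\to X$ is surjective, as one sees from cospans of identities. For injectivity, let $u,v\colon A\to E$ satisfy $ux=vx$. Replacing $A$ by the equalizer of $u$ and $v$, and $B,D$ by their pullbacks to it, gives a stage at which $u$ and $v$ are identified. For $Y$, use the cospans $B\to1\leftarrow1$ and replace $B$ alone by an equalizer; likewise for $Z$.

(ii) Use the same argument, keeping $A$ fixed and omitting $D$.
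\end{proof}

\subsection{Conservative homomorphisms and the chase}

A homomorphism $m\colon X\to Y$ is \emph{conservative} if, for every $S\rightarrowtail A$ and $x\in X(A)$, whenever $mx$ lies in $S$ so does $x$. Between models of a regular theory, this means that $m$ reflects regular formulas. Conservative maps are injective (take $S$ to be a diagonal), and they are closed under composition and filtered colimits. If $B\to A$ is a cover then $h_A\to h_B$ is conservative, since covers are orthogonal to monomorphisms.

\begin{lemma}\label{lem:amalg}
Let $m\colon X\to Y$ be conservative.
\begin{enumerate}[(i)]
\item $m$ is a filtered colimit of maps $h_A\to h_B$ induced by covers.
\item Every pushout of $m$ is conservative.
\item $X\to Y\rightrightarrows Y+_XY$ is a pointwise equalizer.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n\colon X\to Z$ be any map, and take an object of the category $\mathcal J$ above. The element $mx=fy$ lies in the image $A'$ of $f$, and therefore so does $x$. Hence our object receives a map from one with cospan $B\to A'\leftarrow g^{-1}A'$. It follows that the colimit in Lemma~\ref{lem:approx}(i) may be restricted to the objects in which $f$ is a cover. This gives (i). The pushout $Z\to Y+_XZ$ is then a filtered colimit of maps $h_D\to h_{B\times_AD}$ induced by covers, which gives (ii). By (i), the fork in (iii) is a filtered colimit of forks $h_A\to h_B\rightrightarrows h_{B\times_AB}$. These are equalizers, because a cover is the coequalizer of its kernel pair.
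\end{proof}

We shall need to amalgamate families whose index set is not discrete. Such a family cannot be split into one member and the rest. We use instead the reduction to lists by which Harting \cite{Harting} proved that coproducts of abelian groups in a topos are exact.

\begin{lemma}\label{lem:wide}
Let $(X\to Y_i)_{i\in I}$ be any family of conservative maps, and let $W$ be its wide pushout, that is, its coproduct in $X/\Lex$. Then $X\to W$ and all the maps $Y_i\to W$ are conservative.
\end{lemma}
\begin{proof}
Consider the category of lists $\ell\colon\{1,\dots,n\}\to I$ and functions over $I$. It has finite colimits, so it is filtered. Let $W_\ell$ be the wide pushout of $Y_{\ell(1)},\dots,Y_{\ell(n)}$. A cocone on the $W_\ell$ under $X$ amounts to a family of maps out of the $Y_i$ under $X$, so $W=\colim W_\ell$. By Lemma~\ref{lem:amalg}(ii) and induction on $n$, the maps $X\to W_\ell$ and $Y_{\ell(j)}\to W_\ell$ are conservative. Now $X\to W$ is a filtered colimit of maps of the first kind. And $Y_i\to W$ is a filtered colimit of maps of the second kind, indexed by the lists under the one-element list $(i)$.
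\end{proof}

This gives a short proof of a version of the chase theorem of \cite{FL}.

\begin{proposition}\label{prop:chase}
There are a finitary functor $\Ch\colon\Lex\to\Mod(\C)$ and a natural conservative homomorphism $\eta_X\colon X\to\Ch X$.
\end{proposition}
\begin{proof}
Let $X'$ be the pushout of
\[\coprod_e X(A)\cdot h_B\longleftarrow\coprod_e X(A)\cdot h_A\longrightarrow X,\]
where $e\colon B\to A$ ranges over the covers and the dot denotes a copower. This is a finitary functor of $X$. It is also the wide pushout of the maps $X\to X+_{h_A}h_B$, one for each $e$ and each $x\in X(A)$. So $X\to X'$ is conservative by Lemmas~\ref{lem:amalg} and~\ref{lem:wide}. Let $\Ch X$ be the colimit of $X\to X'\to X''\to\cdots$. An element of $(\Ch X)(A)$ comes from some stage, and lifts along any cover of $A$ at the next stage. Hence $\Ch X$ is a model.
\end{proof}

\section{Joyal's theorem as a full embedding}\label{sec:joyal}

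\subsection{Fullness and dependent products}

\begin{definition}
A class $\M$ of models is \emph{amalgamation-complete} if there is a class $\K$ of premodels such that $\K$ contains $\M$ and the representables, $\K$ is closed under pushouts, and every member of $\K$ has a conservative map to a member of $\M$.
\end{definition}

The class of all models is amalgamation-complete, with $\K=\Lex$. Also, \emph{every set $\M_0$ of models is contained in an amalgamation-complete set}. To see this, let $\K_0$ consist of $\M_0$ and the representables. Obtain $\K_{n+1}$ from $\K_n$ by adding the chases of its members and the pushouts of the spans between them. Take $\K=\bigcup_n\K_n$ and $\M=\M_0\cup\{\Ch X\mid X\in\K\}$. We regard $\K$ as closed under isomorphism where convenient.

Fix such $\M$ and $\K$. Let $k\colon X\to M$ be conservative and $g\colon X\to N$ arbitrary, with $X\in\K$ and $M,N\in\M$. By Lemma~\ref{lem:amalg}(ii) they have an \emph{amalgam}: a pair $u\colon M\to N'$, $v\colon N\to N'$ in $\M$ with $uk=vg$ and $v$ conservative.

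\begin{definition}
Let $F\colon\M\to\Set$ be a functor and $k\colon X\to M$ a homomorphism with $M\in\M$. An element $y\in F(M)$ is \emph{$k$-invariant} if $F(u)y=F(v)y$ for all $u,v\colon M\to N$ in $\M$ with $uk=vk$. We say that $F$ \emph{has descent} if, for every conservative $k$ in $\M$, the function $F(k)$ is a bijection onto the $k$-invariant elements.
\end{definition}

Part (ii) of the next lemma is a form of the comparison lemma for sheaves \cite[C2.2]{Elephant}. Here $\Hom(X,-)$ is regarded as a functor on $\M$.

\begin{lemma}\label{lem:descent}
Let $X\in\K$, and let $k\colon X\to M$ be conservative with $M\in\M$.
\begin{enumerate}[(i)]
\item The $k$-invariant elements of $\Ev_E(M)$ are those in the image of $X(E)$. In particular, $\Ev_E$ has descent.
\item If $F$ has descent, then $\theta\mapsto\theta(k)$ is a bijection from $\Nat(\Hom(X,-),F)$ to the $k$-invariant elements of $F(M)$.
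\end{enumerate}
Consequently $x\mapsto(g\mapsto gx)$ is a bijection
\begin{equation}\label{eq:dense}
X(E)\cong\Nat(\Hom(X,-),\Ev_E).
\end{equation}
\end{lemma}
\begin{proof}
(i) Elements of the image are invariant. Conversely, $M+_XM$ has an injective map to a member of $\M$. So the two coprojections agree on any invariant element, and Lemma~\ref{lem:amalg}(iii) applies.

(ii) Clearly $\theta(k)$ is invariant. If $(u,v)$ is an amalgam of $k$ and $g\colon X\to N$, then $F(v)\theta(g)=F(u)\theta(k)$ and $F(v)$ is injective. So $\theta(k)$ determines $\theta$.

Now let $y$ be $k$-invariant, and let $g$ and $(u,v)$ be as above. Maps that agree on $v$ agree on $uk$, so $F(u)y$ is $v$-invariant. Hence $F(u)y=F(v)t$ for a unique $t\in F(N)$. We claim that
\begin{equation}\label{eq:square}
F(u')y=F(v')t\quad\text{for all $u',v'$ in $\M$ with $u'k=v'g$.}
\end{equation}
Take an amalgam $wv=w'v'$ of $v$ and $v'$, with $w'$ conservative. Then $wuk=w'u'k$, so
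\[F(w'u')y=F(wu)y=F(wv)t=F(w'v')t,\]
and $F(w')$ is injective. This proves (\ref{eq:square}). Thus $t$ does not depend on the amalgam, and we put $\theta(g)=t$. Given $n\colon N\to N_1$ in $\M$ and an amalgam $(u_1,v_1)$ of $k$ and $ng$, applying (\ref{eq:square}) to $(u_1,v_1n)$ gives $\theta(ng)=F(n)\theta(g)$. The amalgam $(1,1)$ gives $\theta(k)=y$.
\end{proof}

\begin{theorem}\label{thm:joyal}
Let $\C$ be a small regular category and $\M$ an amalgamation-complete set of models. Then
\[\Ev\colon\C\to\Set^{\M}\]
is regular, full and faithful, and preserves every dependent product that exists in $\C$.
\end{theorem}
\begin{proof}
For $X=h_A$, the bijection (\ref{eq:dense}) reads $\C(A,E)\cong\Nat(\Ev_A,\Ev_E)$.

Let $(q\colon Q\to B,\varepsilon)$ be a dependent product of $p\colon E\to A$ along $f\colon A\to B$. For a premodel $Y$ and $b\in Y(B)$, put $Y'=Y+_{h_B}h_A$, with coprojections $\iota\colon Y\to Y'$ and $a\in Y'(A)$. Consider the function
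\begin{equation}\label{eq:kappa}
\{w\in Y(Q)\mid qw=b\}\longrightarrow\{e\in Y'(E)\mid pe=a\},\qquad w\mapsto\varepsilon(\iota w,a).
\end{equation}
For $Y=h_D$ we have $Y'\cong h_{D\times_BA}$, and (\ref{eq:kappa}) is the bijection (\ref{eq:pi}). Both sides are finitary in $(Y,b)\in h_B/\Lex$. By Lemma~\ref{lem:approx}(ii), (\ref{eq:kappa}) is therefore always a bijection.

We must verify (\ref{eq:pi}) for $(\Ev q,\Ev\varepsilon)$ in $\Set^\M$. Colimits there are stable under pullback, so it suffices to test against a map $\Hom(Y,-)\to\Ev_B$ with $Y\in\M$, that is, against an element $b\in Y(B)$. The maps $\Hom(Y,-)\to\Ev_Q$ over $\Ev_B$ form the left side of (\ref{eq:kappa}). Moreover,
\[\Hom(Y,-)\times_{\Ev_B}\Ev_A\cong\Hom(Y',-),\]
and $Y'\in\K$. By (\ref{eq:dense}), the maps from this functor to $\Ev_E$ over $\Ev_A$ form the right side of (\ref{eq:kappa}). Under these identifications, (\ref{eq:kappa}) is the map induced by $\Ev\varepsilon$.
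\end{proof}

\begin{remark}
The hypothesis used in \cite[\S3]{FE} is that $\M$ is \emph{strongly conservative}: it is complete for the theory and for the theory of each of its members. This does not suffice for fullness, even classically. The single model $\mathbb Q$ is strongly conservative for the theory of $\mathbb Q$-vector spaces. The function $\mathbb Q^2\to\mathbb Q$ with $(x,0)\mapsto x$, and $(x,y)\mapsto0$ for $y\neq0$, commutes with all its endomorphisms but is not linear.
\end{remark}

\subsection{One model for each sentence}

For a syntactic category, $\Sub(1)$ is the set of sentences up to provable equivalence. For $U\in\Sub(1)$, let $h_U$ be the functor represented by $U$; to avoid choosing a representative, take the colimit over all of them. There is at most one map from $h_U$ to any premodel $X$. If there is a conservative one, then $X(V)$ is inhabited just if $U\le V$, for all $V\in\Sub(1)$.

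Let $\A_U$ be the set of objects $A$ with $U\le\supp A$, and put
\[Z_U=h_U+\coprod_{A\in\A_U}h_A .\]
This is the wide pushout of the conservative maps $h_U\to h_U+h_A\cong h_{U\times A}$. By Lemma~\ref{lem:wide}, the maps $h_U\to Z_U$ and $h_{U\times A}\to Z_U$ are conservative.

For $z\colon Z_U\to X$ and $A\in\A_U$, let $z_A\in X(A)$ be the element given by the summand $h_A$. We identify $X(A)$ with $X(U\times A)$. For $a\in X(A)$, let $P_{A,a}(X)$ be the pushout of $z_A$ and $a$, with coprojections
\[i_0,i_1\colon X\to P_{A,a}(X),\qquad i_0z_A=i_1a .\]
It makes no difference whether this pushout is taken over $h_A$ or over $h_{U\times A}$. So if $z$ is conservative then so is $i_1$, by Lemma~\ref{lem:amalg}(ii).

\begin{proposition}\label{prop:fix}
There is a family of models $M_U$, for $U\in\Sub(1)$, with conservative maps $z\colon Z_U\to M_U$, such that:
\begin{enumerate}[(i)]
\item for all $A\in\A_U$ and $a\in M_U(A)$ there is a conservative map $P_{A,a}(M_U)\to M_U$;
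\item for $V\le U$ there is a map $t\colon M_U\to M_V$ with $tz_A=z_A$ for all $A\in\A_U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Define an endofunctor of $Z_U/\Lex$ by
\[G_U(X)=\Ch\Bigl(Z_U+\coprod_{A\in\A_U}\ \coprod_{a\in X(A)}P_{A,a}(X)\Bigr),\]
with the map from $Z_U$ given by the first summand. The inner coproduct is the pushout of a span $X(A)\cdot X\leftarrow X(A)\cdot h_A\to X(A)\cdot X$. Copowers preserve colimits in each variable and $\Ch$ is finitary, so $G_U$ is finitary. Following the usual construction of an initial algebra \cite{Adamek}, let $M_U$ be the colimit of
\[Z_U\to G_UZ_U\to G_U^2Z_U\to\cdots .\]
Then $G_U(M_U)\cong M_U$ under $Z_U$. In particular, $M_U$ is a model.

Suppose $Z_U\to X$ is conservative. Then $Z_U$ and all the $P_{A,a}(X)$ receive conservative maps from $h_U$, in the latter case through $i_1$. Since maps out of $h_U$ are unique, their coproduct is their wide pushout under $h_U$. By Lemma~\ref{lem:wide} and Proposition~\ref{prop:chase}, the maps
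\begin{equation}\label{eq:coproj}
Z_U\to G_U(X)\qquad\text{and}\qquad P_{A,a}(X)\to G_U(X)
\end{equation}
are conservative. By induction, every $Z_U\to G_U^nZ_U$ is conservative, and hence so is $Z_U\to M_U$. Now (\ref{eq:coproj}) with $X=M_U$ gives (i).

If $V\le U$ then $\A_U\subseteq\A_V$, and we have a map $j\colon Z_U\to Z_V$ preserving the elements $z_A$. A map $X\to X'$ compatible with $j$ induces, functorially, a map $G_UX\to G_VX'$ compatible with $j$. Starting from $j$ itself we get a map between the two chains, and its colimit is $t$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $A\in\A_U$. A function $\alpha\colon M_U(A)\to M_U(E)$ that commutes with all endomorphisms of $M_U$ is induced by a unique arrow $f\colon U\times A\to E$.
\end{lemma}
\begin{proof}
Let $a\in M_U(A)$, let $w\colon P_{A,a}(M_U)\to M_U$ be conservative, and put $u=wi_0$ and $v=wi_1$. Then $uz_A=va$, and so
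\begin{equation}\label{eq:uv}
u\alpha(z_A)=v\alpha(a).
\end{equation}
First take $a=z_A$. As $w$ is injective, $i_0$ and $i_1$ agree on $\alpha(z_A)$. Lemma~\ref{lem:amalg}(iii), applied to the conservative map $h_{U\times A}\to M_U$, gives a unique $f$ with $\alpha(z_A)=fz_A$. For arbitrary $a$, (\ref{eq:uv}) now gives $v\alpha(a)=fuz_A=vfa$. Since $v$ is injective, $\alpha(a)=fa$.
\end{proof}

\begin{theorem}\label{thm:barr}
Let $\C$ be a small regular category. Let $\mathcal I$ be the category whose objects are the subobjects of $1$, and whose arrows $U\to V$ are the homomorphisms $M_U\to M_V$. Then $\Ev\colon\C\to\Set^{\mathcal I}$ is regular, full and faithful.
\end{theorem}
\begin{proof}
Let $\alpha\colon\Ev_A\to\Ev_E$ be natural, and put $U=\supp A$, so that $U\times A\cong A$. By Lemma~\ref{lem:single}, $\alpha_U$ is induced by a unique $f\colon A\to E$. This already gives faithfulness.

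Let $V\in\Sub(1)$ and $a\in M_V(A)$. Then $M_V(U)$ is inhabited, so $V\le U$ and $A\in\A_V$. Hence $\alpha_V$ is induced by some $f'\colon V\times A\to E$. With $t$ as in Proposition~\ref{prop:fix}(ii), we have in $M_V(E)$
\[f'z_A=\alpha_V(tz_A)=t\alpha_U(z_A)=fz_A .\]
Since $h_{V\times A}\to M_V$ is injective, $f'$ is the restriction of $f$. Therefore $\alpha_V(a)=fa$.
\end{proof}

We do not claim that this smaller family of models preserves dependent products. Its interest is that it allows us to say exactly when a single model suffices. Write $|A|=\{0\mid A\to1\text{ is a cover}\}$.

\begin{corollary}\label{cor:monoid}
For a small regular category $\C$ the following are equivalent.
\begin{enumerate}[(a)]
\item There are a monoid $R$ and a regular, full and faithful functor from $\C$ to the category of $R$-sets.
\item For all objects $A$ and $E$, the diagonal $\C(A,E)\to\C(A,E)^{|A|}$ is a bijection.
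\end{enumerate}
In that case one can take $R=\End(M_1)$ and the functor $M_1$. In particular, (a) holds if every $A\to1$ is a cover.
\end{corollary}
\begin{proof}
Let $F$ be as in (a). Since $F$ preserves images and reflects isomorphisms, $F(A)$ is inhabited just if $0\in|A|$. Given $\varphi\colon|A|\to\C(A,E)$, the rule $a\mapsto\varphi(0)a$ therefore defines an equivariant function $F(A)\to F(E)$. It is induced by a unique $f$, and this is the unique arrow sent to $\varphi$ by the diagonal.

Assume (b), and let $\alpha\colon M_1(A)\to M_1(E)$ be equivariant. If $0\in|A|$, then Lemma~\ref{lem:single} gives a unique arrow inducing $\alpha$. This defines $\varphi\colon|A|\to\C(A,E)$. Since $M_1(A)$ is inhabited only if $0\in|A|$, an arrow induces $\alpha$ just if the diagonal sends it to $\varphi$. By (b) there is exactly one such arrow.
\end{proof}

Classically, (b) says that every object either has full support or is initial, which is the case treated in \cite[Ch.\ III]{Barr71}.

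\begin{corollary}[Freyd--Mitchell theorem in \textbf{CZF}]\label{cor:FM}
Every small abelian category has an exact, full and faithful functor to the category of left modules over some ring.
\end{corollary}
\begin{proof}
An abelian category is regular, all its epimorphisms are covers, and every $A\to0$ is split. Let $M=M_1$. Every object is an abelian group object and $M$ preserves finite products, so $M$ lifts to an additive functor to abelian groups. This functor preserves kernels and epimorphisms, and is thus exact. An endomorphism of $M$ commutes with the additions $M(A\times A)\to M(A)$, so its components are additive. Hence $R=\End(M)$ is a ring under pointwise addition and composition, and $M$ takes values in $R$-modules. Module maps are equivariant, so the functor is full and faithful by Corollary~\ref{cor:monoid}.
\end{proof}

\subsection{The classifying topos and choice}

In this subsection $\M=\Mod(\C)$ and $\K=\Lex$. Let $\Sh(\C)$ be the category of presheaves $S$ on $\C$ for which $S(A)\to S(B)\rightrightarrows S(B\times_AB)$ is an equalizer whenever $B\to A$ is a cover. This is the classifying topos \cite[D3.1]{Elephant}. Any presheaf $S$ induces a finitary functor on premodels,
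\[\widehat S(X)=\colim_{h_A\to X}S(A),\]
and the presheaf represented by $A$ induces $\Ev_A$. Makkai's theorem, in \textbf{ZFC}, says that $S\mapsto\widehat S$ is an equivalence from $\Sh(\C)$ to the category of \emph{all} finitary functors $\Mod(\C)\to\Set$.

\begin{theorem}\label{thm:image}
The assignment $S\mapsto\widehat S$ is an equivalence from $\Sh(\C)$ to the category of finitary functors $\Mod(\C)\to\Set$ that have descent.
\end{theorem}
\begin{proof}
Premodels are canonically filtered colimits of representables, and representables are finitely presentable. So $S\mapsto\widehat S$ is an equivalence from presheaves to finitary functors $H\colon\Lex\to\Set$. Call $H$ \emph{effective} if $H(X)\to H(Y)\rightrightarrows H(Y+_XY)$ is an equalizer for every conservative $X\to Y$. By Lemma~\ref{lem:amalg}(i), $\widehat S$ is effective just if $S$ is a sheaf. It remains to compare effective finitary functors on $\Lex$ with finitary functors on $\Mod(\C)$ having descent.

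Let $H$ be effective, and let $k\colon X\to M$ be a conservative map to a model. Since $H$ takes $M+_XM\to\Ch(M+_XM)$ to an injection, $H(k)$ is a bijection onto the $k$-invariant elements. So the restriction of $H$ to models has descent, and $H(X)$ is naturally isomorphic to the set of $\eta_X$-invariant elements of $H(\Ch X)$.

Conversely, let $F$ be finitary and have descent. Define $H(X)$ as the equalizer of
\[F(\Ch X)\rightrightarrows F(\Ch(\Ch X+_X\Ch X)).\]
Then $H$ is finitary, by Proposition~\ref{prop:chase}. Its elements are exactly the $\eta_X$-invariant ones. Indeed, maps $u,v\colon\Ch X\to N$ agreeing on $X$ induce $\Ch(\Ch X+_X\Ch X)\to\Ch N$, and $F(\eta_N)$ is injective. By Lemma~\ref{lem:descent}(ii),
\[H(X)\cong\Nat(\Hom(X,-),F),\]
naturally in $X$. In particular, $H$ restricts to $F$ on models.

To see that $H$ is effective, let $m\colon X\to Y$ be conservative and put $k=\eta_Y$. Lemma~\ref{lem:descent}(ii) identifies $H(m)$ with the inclusion of the $km$-invariant elements of $F(\Ch Y)$ in the $k$-invariant ones. Suppose the two maps to $H(Y+_XY)$ agree on $\theta\in H(Y)$. Then $\theta(g)=\theta(g')$ whenever $gm=g'm$. So $ukm=vkm$ implies $F(u)\theta(k)=F(v)\theta(k)$. Thus $\theta(k)$ is $km$-invariant, and $\theta$ comes from $H(X)$. The two constructions are therefore mutually inverse up to natural isomorphism.
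\end{proof}

So Makkai's theorem amounts to the statement that every finitary functor has descent. We show that this needs choice, using the method of symmetric extensions \cite[Ch.\ 5]{Jech}.

\begin{theorem}\label{thm:ZF}
Let $\T$ be the theory with one binary relation symbol $R$ and the axiom $\top\vdash_x\exists y.\,R(x,y)$. If \textbf{ZF} is consistent, it has a model in which some finitary functor $\Mod(\T)\to\Set$, definable from a parameter, is not induced by any object of the classifying topos.
\end{theorem}
\begin{proof}
Call the elements of the tree $\N^{<\omega}$ \emph{nodes}. The \emph{cone} of a node is the set of its extensions, itself included. Over a model of \textbf{ZFC}, force with finite partial functions $\N^{<\omega}\times\N\to2$, adding distinct Cohen reals $x_t$ with canonical names $\dot x_t$. Take the symmetric extension given by the automorphism group of the tree and finite supports. It satisfies \textbf{ZF} and contains the $\T$-model $M=\{x_t\mid t\in\N^{<\omega}\}$, in which $R(x_s,x_t)$ holds just if $t$ is a child of $s$.

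Work in this extension. A \emph{simulation} of a $\T$-model $N$ is a function $J$ from $N$ to the finite subsets of $M$ with the following property: if $R(y,y')$ and $u\in J(y)$, then $R(u,u')$ for some $u'\in J(y')$.

\smallskip
\emph{Claim. Let $y\in N$, and let $E$ be a finite subtree, containing the root, that supports hereditarily symmetric names $\dot N$ and $\dot y$. Then $J(y)\subseteq\{x_t\mid t\in E\}$ for every simulation $J$ of $N$.}

Suppose not. Then there are $t\notin E$, a hereditarily symmetric name $\dot J$, and a condition $p$ forcing that $\dot J$ is a simulation of the $\T$-model $\dot N$ with $\dot x_t\in\dot J(\dot y)$. Choose $k>0$ greater than the lengths of all nodes in a support of $\dot J$. There are $q\le p$ and a hereditarily symmetric $\dot z$ such that $q$ forces that $\dot z$ is reached from $\dot y$ in exactly $k$ steps of $R$. Let $E'$ be a finite support of $\dot z$ containing the nodes mentioned in $q$.

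Each node outside $E$ lies in the cone of a minimal node outside $E$, and each such minimal node has infinitely many siblings. So there is an automorphism $\pi$ fixing $E$ such that $\pi(E'\setminus E)$ misses the cone of $t$ and all nodes mentioned in $p$. Then $\pi q$ is compatible with $p$, and $\pi E'$ misses the cone of $t$. The condition $p\cup\pi q$ forces that $\pi\dot z$ is reached from $\dot y$ in $k$ steps. Hence there are $r\le p\cup\pi q$, a finite set $W$ of nodes, and $s\in W$ lying $k$ levels above $t$, such that
\[r\Vdash\dot J(\pi\dot z)=\{\dot x_w\mid w\in W\}.\]
Choose a sibling $s'$ of $s$ whose cone misses $W$ and all nodes mentioned in $r$, and let $\rho$ exchange the cones of $s$ and $s'$. The nodes moved by $\rho$ lie in the cone of $t$ and have length at least $k$. So $\rho$ fixes both $\pi\dot z$ and $\dot J$, and $\rho r\Vdash\dot x_{s'}\in\dot J(\pi\dot z)$. But $\rho r$ is compatible with $r$, and $s'\notin W$. This contradiction proves the claim.

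\smallskip
By the claim, the pointwise union $J_N$ of all simulations of $N$ has finite values, and so is the greatest simulation. Call $N$ \emph{tame} if $J_N(y)\ne\emptyset$ for all $y\in N$. For a homomorphism $f\colon N\to N'$, the composite $J_{N'}\circ f$ is a simulation, so
\begin{equation}\label{eq:decr}
J_{N'}(fy)\subseteq J_N(y).
\end{equation}
Hence $N$ is tame if $N'$ is. We thus get a functor $F$ by putting $F(N)=\emptyset$ if $N$ is tame, and $F(N)=\{0\}$ otherwise.

To see that $F$ is finitary, we must show that a filtered colimit $N$ of tame models $N_i$ is tame. Let $y\in N$. By (\ref{eq:decr}), the sets $J_{N_i}(y_i)$, for all $i$ and all representatives $y_i$ of $y$, form a downward directed family of non-empty finite sets. Let $J(y)$ be its least member. If $R(y,y')$, there is a stage at which $y$ and $y'$ have $R$-related representatives that both attain these least values. So $J$ is a simulation, and $N$ is tame.

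The model $M$ is tame, by the simulation $y\mapsto\{y\}$. The model $\N$, with $R$ the successor relation, is not. For by the claim, $J_\N(0)$ and $J_\N(1)$ can contain only the real at the root, which forces $J_\N(0)=\emptyset$. So the disjoint union $M\sqcup\N$ is not tame either. The inclusion $M\to M\sqcup\N$ is conservative, since finitely many witnesses in $\N$ can be moved to a finite path in $M$. But $F(M)$ is empty, while the element of $F(M\sqcup\N)$ is invariant. Thus $F$ does not have descent, and Theorem~\ref{thm:image} applies.
\end{proof}

\section{Sheaf completeness}\label{sec:sheaf}

\subsection{Disjunction}

Now let $\C$ be coherent; for instance, the syntactic category of a first-order theory. Models are still regular functors, so they need not respect $\vee$ or $\bot$. In \cite[\S4]{FE} this is repaired by a coverage on the models, followed by sheafification. We show that the evaluation functors are already sheaves, so that Theorem~\ref{thm:joyal} carries over.

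Let $\M$ be an amalgamation-complete set. A \emph{case distinction} on $M\in\M$ consists of $x\in M(A)$ and subobjects $S_1,\dots,S_n$ with union $A$, where $n\ge0$. Put
\[X_i=M+_{h_A}h_{S_i},\qquad X_{ij}=X_i+_MX_j .\]
These belong to $\K$. A map $g\colon M\to N$ factors through $X_i$, and then uniquely, just if $gx$ lies in $S_i$. A case distinction determines two kinds of \emph{covering family} on $M$:
\begin{enumerate}[(a)]
\item the cosieve of all $g\colon M\to N$ in $\M$ such that $gx$ lies in some $S_i$;
\item any family of composites $k_i\colon M\to X_i\xrightarrow{m_i}N_i$, for $i=1,\dots,n$, with $N_i\in\M$ and $m_i$ conservative.
\end{enumerate}
Each kind forms a coverage on $\M^{\op}$. For (b), push the family out along a given map $M\to M'$, and then map conservatively into members of $\M$. The minimal coverage of \cite{FE} is of kind (a), and their chase pairs are of kind (b).

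\begin{lemma}\label{lem:sheaf}
Each $\Ev_E$ satisfies the sheaf condition for all covering families of both kinds.
\end{lemma}
\begin{proof}
The diagram
\begin{equation}\label{eq:glue}
M(E)\to\prod_iX_i(E)\rightrightarrows\prod_{i,j}X_{ij}(E)
\end{equation}
is an equalizer. Indeed, by Lemma~\ref{lem:approx}(ii) it suffices to check this with $x\colon h_A\to M$ replaced by a map $h_A\to h_D$. It then says that compatible arrows to $E$, defined on finitely many subobjects with union $D$, glue uniquely. This holds in every coherent category \cite[A1.4]{Elephant}.

The cosieve (a) is the union of the subfunctors $\Hom(X_i,-)$ of $\Hom(M,-)$, and their intersections are the $\Hom(X_{ij},-)$. By (\ref{eq:dense}), the maps from it to $\Ev_E$ form the equalizer in (\ref{eq:glue}).

For (b), let $y_i\in N_i(E)$ be a compatible family, so that $uy_i=vy_j$ whenever $uk_i=vk_j$ in $\M$. Then $y_i$ is $m_i$-invariant, so $y_i=m_iz_i$ for a unique $z_i\in X_i(E)$, by Lemma~\ref{lem:descent}(i). The map $X_{ij}\to N_i+_MN_j$ is a composite of pushouts of $m_i$ and $m_j$, hence conservative. Its codomain maps conservatively to a member of $\M$, where $y_i$ and $y_j$ agree. So $z_i$ and $z_j$ agree in $X_{ij}(E)$, and (\ref{eq:glue}) gives a unique $y\in M(E)$ with $k_iy=y_i$ for all $i$.
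\end{proof}

\begin{theorem}\label{thm:sheaf}
Let $\C$ be a small coherent category and $\M$ an amalgamation-complete set of models. Let $J$ be a coverage on $\M^{\op}$ consisting of families of kinds (a) and (b), with at least one family for each case distinction with $n=0$ or $n=2$. Then evaluation is a functor
\[\Ev\colon\C\to\Sh(\M^{\op},J)\]
which is coherent, full and faithful, and preserves every dependent product that exists in $\C$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sheaf} the values of $\Ev$ are sheaves. Sheaves form a full subcategory of $\Set^\M$ closed under finite limits. So fullness, faithfulness, and the preservation of finite limits, of coequalizers of kernel pairs and of dependent products all follow from Theorem~\ref{thm:joyal}.

Let $A\rightarrowtail B$ be the union of $S_1,\dots,S_n$, with $n=0$ or $2$, and let $G$ be a subsheaf of $\Ev_B$ containing each $\Ev_{S_i}$. Any $x\in M(A)$ gives a case distinction, and its images under the corresponding covering family lie in $G$. Hence $x\in G(M)$. So $\Ev_A$ is the least such subsheaf, and finite unions are preserved.
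\end{proof}

\begin{remark}
The coverage cannot be dispensed with, even classically (cf.\ \cite{Barr86}). Take a pretopos $\C$ in which $\C(1,1+1)$ is countably infinite. In a category $\Set^{\mathcal I}$, the maps $1\to1+1$ form the power set of the set of components of $\mathcal I$. So no coherent functor $\C\to\Set^{\mathcal I}$ is full and faithful.
\end{remark}

\subsection{Kripke models}

In \cite{FE} the category of models is replaced by a poset through a functor that preserves first-order structure. We need one that preserves fullness and dependent products too, and we use a variant of Segal's unravelling of a category \cite{Segal}. For classical models of dependent products over posets, see \cite{AwodeyRabe}.

For a small category $\M$, let $P$ be the set of pairs $(s,K)$, where $s\subseteq\N$ is finite and inhabited and $K\colon(s,\le)\to\M$ is a functor. Put $(s,K)\le(s',K')$ if $s\subseteq s'$ and $K'$ restricts to $K$. Define a functor $\pi\colon P\to\M$ by $\pi(s,K)=K(\max s)$. For $p\in P$ it induces a functor $\pi_p\colon{\uparrow}p\to\pi(p)/\M$, where ${\uparrow}p=\{q\mid q\ge p\}$.

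\begin{lemma}\label{lem:poset}
Restriction along $\pi$, and restriction along each $\pi_p$, are full and faithful on set-valued functors. The functor $\pi^*\colon\Set^\M\to\Set^P$ preserves dependent products.
\end{lemma}
\begin{proof}
Let $p=(s,K)$ and $M=\pi(p)$. For $n>\max s$ and $f\colon M\to N$, let $p[n,f]$ be the extension of $p$ by the new last index $n$ and the arrow $f$. Let $F$ and $G$ be functors on $M/\M$, and let $\alpha\colon F\pi_p\to G\pi_p$ be natural. For $n<n'$ and $g\colon N\to N'$, the node $p[n,f][n',g]$ lies above both $p[n,f]$ and $p[n',gf]$. These two inequalities are sent to $g$ and to an identity. Hence
\[\alpha_{p[n',gf]}\circ F(g)=G(g)\circ\alpha_{p[n,f]}.\]
Taking $g=1$ shows that $\beta_f=\alpha_{p[n,f]}$ is independent of $n$. The general case then shows that $\beta$ is natural.

Now let $q\ge p$ have largest index $n$, and put $f=\pi_p(q)$. If $n>\max s$, then $p[n,f]\le q$ is sent to an identity. If $n=\max s$, then $p\le q$ and $p\le p[n+1,1_M]$ are both sent to identities. In either case $\alpha_q=\beta_f$. So $\alpha$ is the restriction of $\beta$, and $\beta$ is unique because $\pi_p$ is surjective on objects. The proof for $\pi$ is the same, with $p$ replaced by the empty chain and $f$ by an object of $\M$.

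Finally, consider a dependent product of $E\to A$ along $A\to B$ in $\Set^\M$. Its fibre over $b\in B(M)$ is the set of natural sections of $E_b\to A_b$, where $E_b$ and $A_b$ are the functors on $M/\M$ that send $f$ to the fibres over $B(f)b$. The corresponding fibre in $\Set^P$, at $p$, is the set of natural sections of $E_b\pi_p\to A_b\pi_p$. The comparison map is restriction along $\pi_p$, and so is a bijection.
\end{proof}

Since $\pi^*$ is also regular, Theorem~\ref{thm:joyal} holds with a poset in place of $\M$. We spell out what this means for theories.

A \emph{fallible Kripke structure} is a functor from a poset to Tarski structures, in which $\bot$ is treated as an atom that forces every formula. Transition maps here are homomorphisms. To obtain the inclusions of diagrams used in \cite{FE}, take at $p$ the disjoint union of the domains at all $q\le p$, and interpret equality and the relations through the images at $p$.

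A \emph{system of covers} assigns to each node $p$ a set of upward closed subsets of ${\uparrow}p$, such that the intersection of a cover of $p$ with ${\uparrow}q$ is a cover of $q$ for all $q\ge p$. Covers are used for one clause only: $p$ forces $\phi\vee\psi$ if it has a cover each of whose nodes forces $\phi$ or forces $\psi$. All other clauses are Kripke's. This parallels the Beth$^\star$ structures of \cite{FE}, except that our covers are not given by finite binary trees.

Write $[\![\mathbf x\mid\phi]\!]_p$ for the set of tuples of which $p$ forces $\phi$. Call a model of $\T$ \emph{fully complete} if the sequents it forces are exactly the provable ones and, in addition, every family of functions
\[[\![\mathbf x\mid\phi]\!]_p\to[\![\mathbf y\mid\psi]\!]_p\qquad(p\in P)\]
that commutes with the transition maps is defined by a $\T$-provably functional formula.

\begin{corollary}\label{cor:kripke}
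Let $\T$ be a theory over an arbitrary signature.
\begin{enumerate}[(i)]
\item If $\T$ is in the fragment of first-order logic without $\vee$, it has a fallible Kripke model that is fully complete for that fragment.
\item If $\T$ is any first-order theory, it has a fully complete fallible Kripke model with a system of covers.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $\C$ be the syntactic category of $\T$ in the relevant fragment. Let $\M$ be an amalgamation-complete set of models, and let $\pi\colon P\to\M$ be as above. By Theorem~\ref{thm:joyal} and Lemma~\ref{lem:poset}, the functor $\pi^*\Ev\colon\C\to\Set^P$ is regular, full and faithful, and preserves $\to$ and $\forall$. At $p$, interpret the domain, the atomic formulas and $\bot$ by the model $\pi(p)$. In case (ii), let the covers of $p$ be the preimages under $\pi_p$ of the cosieves of kind (a), with $n=2$, on $\pi(p)$.

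It suffices to show by induction on $\phi$ that $[\![\mathbf x\mid\phi]\!]_p$ is the value of $\pi(p)$ at the object $[\mathbf x\mid\phi]$. For connectives other than $\vee$, this holds because Kripke's clauses describe the corresponding operations in $\Set^P$.

If a tuple $\mathbf d$ lies in $[\mathbf x\mid\phi\vee\psi]$ at $p$, it gives a case distinction, and the associated cover shows that $p$ forces $\phi\vee\psi$ of $\mathbf d$. Conversely, suppose $\mathbf d$ lies in $[\mathbf x\mid\phi\vee\psi]$ at every node of a cover of $p$. Regard the cosieve that gives this cover as a subterminal functor on $\pi(p)/\M$. Since restriction along $\pi_p$ is full and faithful, Lemma~\ref{lem:sheaf} shows that every $\pi^*\Ev_E$ satisfies the sheaf condition for the cover. Applying this to $[\mathbf x\mid\phi\vee\psi]$ and to $[\mathbf x\mid\top]$, we see that $\mathbf d$ lies in $[\mathbf x\mid\phi\vee\psi]$ at $p$.
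\end{proof}

\end{document}
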